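\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=3cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\titleformat{\section}{\centering\scshape}{\S\arabic{section}.}{.5em}{}
\titleformat{\subsection}{\slshape\bfseries}{}{0em}{}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}

\title{The binary actions of alternating groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a binary action of a finite group. We show that if $g$, $h$ and $gh$ are nonidentity elements, each fixing as many points as a nonidentity element can, then all three fix the same points.

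From this we deduce a short, elementary proof of a theorem of Gill and Guillot: for $n\ge 6$, a binary action of $A_n$ has only trivial and regular orbits.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act on a finite set $\Omega$. The action is \emph{binary}, or has \emph{relational complexity} $2$, if the orbit of any tuple of points is determined by the orbits of its pairs of entries. (The formal definition is in \S\ref{s: background}.) The notion comes from the theory of finite homogeneous structures developed by Lachlan and Cherlin; see \cite{cherlin}.

The primitive binary groups have been classified (see \cite{gls} and the references there). Gill and Guillot began the study of all binary actions of a given simple group, primitive or not, with the following result \cite[Theorem~1.2]{gg}.

\begin{thm}[Gill--Guillot]\label{t: main}
If $n\ge 6$, then every orbit in a binary action of $A_n$ is trivial or regular.
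\end{thm}

Their method is to choose a prime $p$ and a class $\CC$ of elements with the most fixed points among those of order $p$. They attach to $\CC$ a graph $\Gamma(\CC)$, whose edges join certain commuting elements, and show that a point stabilizer meets $\CC$ in a union of connected components. This graph has since been used for other simple groups \cite{gg2, ggl, cdp, dg}. For $A_n$, the proof in \cite{gg} has three parts, according as the stabilizer has even order, is a $3$-group, or is neither. It involves finding the components of $\Gamma(\CC)$ for all classes of involutions, Burnside's theorem on groups of prime degree, a study of intersections of normalizers, and several calculations in small degree, some done by computer.

The purpose of this note is to give a proof that needs none of these. We compare all nonidentity elements at once, whatever their order: say that $g\neq 1$ has \emph{maximal fixity} if no nonidentity element of $G$ has more fixed points than $g$. With this choice, the requirement that elements commute can be dropped.

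\begin{lem}\label{l: key}
Suppose that the action of $G$ on $\Omega$ is binary. If $g$, $h$ and $gh$ all have maximal fixity, then they have the same fixed points.
\end{lem}

The freedom to use noncommuting elements disposes of all odd primes together. If $x\in A_n$ has odd prime order and maximal fixity, then one application of the lemma, to the identity $(xt)(tx)=x^2$, shows that a suitable double transposition $t$ also has maximal fixity. The case of an involution $x$ is just as quick. The lemma then forces all double transpositions to have the same fixed points, and the theorem follows.

The argument is self-contained, but it owes several ideas to earlier work. Lemma~\ref{l: key} is a variant of \cite[Lemma~2.12]{gg}, which concerns commuting elements of the same prime order and builds on \cite{ghs}. We combine its use of fixed point sets with tuples that differ in a single entry, as in \cite[Lemma~2.4]{gg}. For the action on the cosets of a TI-subgroup, Lemma~\ref{l: key} amounts to one direction of \cite[Lemma~2.3]{gg2}; see also \cite[Lemma~2.4]{dg}. Passing maximal fixity from one element to another appears, for a fixed prime, in \cite[Lemma~2.6]{ggl}. Finally, the two relations between double transpositions that we use, and the device of altering one factor of a permutation in order to isolate it, come from \cite[\S3]{gg}.

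\section{Background on binary actions}\label{s: background}

\subsection{Tuples \& fixity}

Groups and sets are finite, and groups act on the right. Thus permutations are multiplied from left to right, and $x^s=s^{-1}xs$.

Let $G\ne 1$ act on $\Omega$. For $m\ge 2$, tuples $I,J\in\Omega^m$ are \emph{$2$-related} if, for all $i<j$, some element of $G$ takes $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if, whenever $I$ and $J$ are $2$-related tuples of any length, some element of $G$ takes $I$ to $J$. We assume neither transitivity nor faithfulness.

Write $\Fix(g)$ for the set of points of $\Omega$ fixed by $g$, and $\MM$ for the set of elements of maximal fixity. Then $\MM$ is a nonempty subset of $G\smallsetminus\{1\}$, closed under conjugation. Directly from the definition,
\begin{equation}\label{e: max}
g\in\MM,\quad h\neq 1,\quad \Fix(g)\subseteq\Fix(h)
\quad\Longrightarrow\quad
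h\in\MM,\quad \Fix(h)=\Fix(g). \tag{$*$}
\end{equation}
In particular, $\MM$ contains the nontrivial powers of its elements, and so it contains an element of prime order.

\subsection{Products of elements of maximal fixity}

\begin{proof}[Proof of Lemma~\ref{l: key}]
The sets $A=\Fix(g)$, $B=\Fix(h)$ and $C=\Fix(gh)$ have the same size, and $A\cap B\subseteq C$. So it is enough to show that $A=B$. Suppose not. Then $|A\cup B|>|A|$, so only the identity fixes $A\cup B$ pointwise.

Write $A\cup B=\{\lambda_1,\dots,\lambda_m\}$ and let $\gamma\in C$, so that $\gamma^g=\gamma^{h^{-1}}$. The tuples
\[
I=(\lambda_1,\dots,\lambda_m,\gamma)
\qquad\text{and}\qquad
J=(\lambda_1,\dots,\lambda_m,\gamma^g)
\]
are $2$-related: for the pair $(\lambda_i,\lambda_j)$ use the identity, and for the pair $(\lambda_i,\gamma)$ use $g$ if $\lambda_i\in A$, or $h^{-1}$ if $\lambda_i\in B$. Hence some element of $G$ takes $I$ to $J$. It fixes $A\cup B$ pointwise, so it is the identity, and $\gamma=\gamma^g=\gamma^{h^{-1}}$. This proves that $C\subseteq A\cap B$, which is impossible since $|A\cap B|<|A|=|C|$.
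\end{proof}

\section{Alternating groups}

We now turn to Theorem~\ref{t: main}, which we recall in the notation to be used throughout this section.

\begin{thm2}
Suppose that $G=A_n$, with $n\ge 6$, has a binary action on $\Omega$. Then every orbit is trivial or regular.
\end{thm2}

The symbols $\Fix$ and $\MM$ refer to the action on $\Omega$, whereas cycles and supports refer to the natural action on $\{1,\dots,n\}$. As in \cite{gg}, a product of two disjoint transpositions is called a \emph{quad}. A set of size $4$ supports three quads, and the product of any two of them is the third.

\subsection{Elements of prime order}

We first check that the splitting of conjugacy classes in $A_n$ does no harm.

\begin{lem}\label{l: type}
If $x\in\MM$ has prime order $p$, then $x^s\in\MM$ for every $s\in S_n$.
\end{lem}

\begin{proof}
There is an odd permutation $u$ normalizing $\langle x\rangle$. If $p=2$, take one of the transpositions of $x$. If $p$ is odd and $x$ has two cycles $(a_1\cdots a_p)$ and $(b_1\cdots b_p)$, take $(a_1b_1)\cdots(a_pb_p)$. If $x$ is a single $p$-cycle, view it as $i\mapsto i+1$ on $\mathbb{Z}/p\mathbb{Z}$ and, as in \cite[Proposition~3.6]{gg}, take multiplication by a primitive root, which is a $(p-1)$-cycle.

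Now $\langle x\rangle^s=\langle x\rangle^{us}$, and one of $s$, $us$ is even. So $x^s$ is conjugate in $G$ to a nontrivial power of $x$.
\end{proof}

\begin{lem}\label{l: quads}
Every quad lies in $\MM$.
\end{lem}

\begin{proof}
Choose $x\in\MM$ of prime order $p$. By \eqref{e: max} and Lemma~\ref{l: type}, it suffices to find one quad that fixes $\Fix(x)$ pointwise.

\smallskip
\noindent\emph{When $p=2$.} As $x$ is even, it is a product $q_1\cdots q_k$ of disjoint quads. Let $y=r_1\cdots r_k$, where each $r_i\neq q_i$ is a quad with the same support as $q_i$. Then $y$ and $xy$ have the same cycle type as $x$, so they lie in $\MM$, and Lemma~\ref{l: key} gives $\Fix(y)=\Fix(x)$. Choosing $q_1r_1$ in place of $r_1$ gives $\Fix(q_1y)=\Fix(x)$ as well. Hence $q_1=(q_1y)y^{-1}$ fixes $\Fix(x)$ pointwise.

\smallskip
\noindent\emph{When $p$ is odd.} Unless $x$ is a $3$-cycle, it has either two nontrivial cycles or a cycle of length at least $5$. So, after renumbering, either $x=(123)$, or $1^x=2$ and $3^x=4$. Put $t=(13)(24)$. In the first case $xt=(142)$, and in the second
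\[
xt=x\,(13)^x\,(13)=x^{(13)}.
\]
Either way, $xt$ and its conjugate $tx$ have the same cycle type as $x$, so they lie in $\MM$. So does their product,
\[
(xt)(tx)=x^2.
\]
Lemma~\ref{l: key} gives $\Fix(xt)=\Fix(x^2)=\Fix(x)$. Hence $t=x^{-1}(xt)$ fixes $\Fix(x)$ pointwise.
\end{proof}

\subsection{The fixed points of quads}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By Lemma~\ref{l: quads}, we may apply Lemma~\ref{l: key} to the relations
\[
(ab)(cd)\cdot(ac)(bd)=(ad)(bc)
\qquad\text{and}\qquad
(ab)(cd)\cdot(ab)(ef)=(cd)(ef),
\]
where $a,\dots,f$ are distinct. The first shows that, for a quad $q$, the set $\Fix(q)$ depends only on the support $S$ of $q$; call it $F(S)$. The second shows that $F(S)=F(T)$ when $|S\cap T|=2$.

The same holds when $|S\cap T|=3$. Indeed, write $S=\{a,b,c,d\}$ and $T=\{a,b,c,e\}$. Since $n\ge 6$ there is a further point $f$, and $\{a,d,e,f\}$ meets each of $S$ and $T$ in two points. We can pass between any two sets of size $4$ by changing one point at a time, so all quads have the same set $F$ of fixed points in $\Omega$.

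The quads generate $A_n$, so each point of $F$ is a trivial orbit. By \eqref{e: max}, it follows that $\Fix(g)=F$ for every $g\ne 1$. Thus each point outside $F$ has trivial stabilizer, and its orbit is regular.
\end{proof}

The sixth point is really needed: the action of $A_5$ on the cosets of a Klein four-group is binary \cite[Theorem~1.1]{gg2}.

\end{document}
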